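\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lsm}{\lambda_{\rm SM}}

\title{Low-scale spontaneous parity violation with only two Higgs doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that exact parity can break spontaneously at $v_R\simeq 15$ TeV, with
the observed Higgs and quark masses, in the left-right model whose only scalars
are two doublets. No singlet scalar, soft term or fermion beyond those of the
universal seesaw is added, and the largest Yukawa coupling is $1.2$. This model
is usually taken to predict $v_R\gtrsim 10^{9}$ GeV. The result follows from the
one-loop potential for arbitrary flavor matrices, which is proved to select a
unique vacuum up to parity. Lower and upper bounds on the Higgs quartic coupling
are derived for left-right and mirror models with any flavor structure. Our
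example nearly saturates the upper bound.
\end{abstract}

\section{Introduction}

In theories with the gauge group $SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$ the
handedness of the weak interaction can be a property of the vacuum alone
\cite{PS,SM}. The smallest scalar sector consists of two doublets, $\chi_L$ and
$\chi_R$. Quarks and charged leptons then get their masses by mixing with
vector-like singlet fermions, in the universal seesaw \cite{US}, and parity
removes the strong CP phase at tree level \cite{BM}. The vacuum expectation
values (VEVs) have to satisfy
\begin{equation}
v_R\gg v_L\neq 0, \label{hier}
\end{equation}
where $v_L=174$ GeV and the LHC requires $v_R\gtrsim 14$ TeV \cite{BHW2}. It has
been known since the work of Senjanovi\'c and Mohapatra \cite{SM} that the
parity-symmetric tree potential of two doublets does not select such a vacuum.

One remedy is a soft term that violates parity \cite{BM}. Another is a
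parity-odd singlet scalar \cite{CMP}. Chavez and Martins Sim\~oes \cite{CMS}
used one odd and one even singlet to obtain (\ref{hier}) with $v_R$ of order
10 TeV, both for left-right (L-R) and for mirror fermions. Recent studies of the
universal seesaw at a low scale still rely on a soft term or on a separate
parity-breaking sector \cite{BHW2,BHKO}.

The singlets can be avoided if fermion loops shape the vacuum, as was considered
by Siringo and Marotta \cite{SiMa} and by Kobakhidze and Spencer-Smith
\cite{KS}. Hall and Harigaya \cite{HH1} showed that (\ref{hier}) then holds with
two doublets and exact parity, and that the quartic coupling $\lsm$ of the
standard model (SM) almost vanishes at $v_R$. The measured Higgs mass places
$v_R$ between $10^{9}$ and $10^{14}$ GeV \cite{BHW1}. The threshold corrections
computed in Ref.~\cite{HH2} can lower this by one or two orders of magnitude in
extreme cases \cite{Dror}. It is also known that new Yukawa interactions below
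the breaking scale reduce it \cite{BHW1}. Jung \cite{Jung} reached a few TeV in
this way in a twin Higgs model, by adding a vector-like lepton family to each
sector.

In the present paper we show that nothing has to be added. We keep the mechanism
of Hall and Harigaya and compute the potential for arbitrary flavor matrices of
the three seesaw families. When the vector-like mass matrix does not commute
with the square of the Yukawa matrix, the threshold correction can supply the
whole observed quartic coupling. As far as we know, this is the first
construction with exact parity, only the minimal fields, and $v_R$ at its
experimental limit. In Section 2 we derive the potential and find its minimum.
Section 3 contains the explicit model. In Section 4 we bound what any other
flavor structure can do. All results are at one-loop order.

\section{The one-loop potential and the breaking of the L-R symmetry}

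The fields are listed in Table 1, with their quantum numbers under
$SU(3)_C\otimes SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$. Parity exchanges the
labels $L$ and $R$.

\begin{center}
\textbf{Table 1}\\[4pt]
\begin{tabular}{|c|c|c|}\hline
$q_L\sim(\mathbf{3,2,1},1/3)$ & $q_R\sim(\mathbf{3,1,2},1/3)$ &
$U_{L,R}\sim(\mathbf{3,1,1},4/3)$\\\hline
$l_L\sim(\mathbf{1,2,1},-1)$ & $l_R\sim(\mathbf{1,1,2},-1)$ &
$D_{L,R}\sim(\mathbf{3,1,1},-2/3)$\\\hline
$\chi_L\sim(\mathbf{1,2,1},1)$ & $\chi_R\sim(\mathbf{1,1,2},1)$ &
$E_{L,R}\sim(\mathbf{1,1,1},-2)$\\\hline
\end{tabular}\\[4pt]
Fields of the universal seesaw. Each fermion comes in three families.
\end{center}

Both $SU(2)$ couplings equal $g$. The coupling of $(B-L)/2$ is $g_X$, so that
$g'^{-2}=g^{-2}+g_X^{-2}$. The up-type quarks have the interactions
\begin{equation}
-\mathcal L=\bar q_LY_u\tilde\chi_LU_R+\bar q_RY_u\tilde\chi_RU_L
+\bar U_LM_uU_R+{\rm h.c.},\qquad M_u=M_u^\dagger ,
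\end{equation}
and there are similar terms for $D$ and $E$. With
$x_{L,R}=\chi_{L,R}^\dagger\chi_{L,R}$, the general renormalizable
parity-invariant potential is, up to a constant,
\begin{equation}
V_0=\lambda(x_L+x_R-\sigma)^2+\kappa\,x_Lx_R ,
\end{equation}
and we take $\lambda,\sigma>0$. At fixed $x_L+x_R$ it is linear in $x_Lx_R$. For
$\kappa\neq0$ its minimum therefore has either $v_Lv_R=0$ or $v_L=v_R$.

Following Ref.~\cite{HH1} we take $\kappa$ to be of one-loop size. At lowest
order the minima form the sphere $x_L+x_R=\sigma$, and the vacuum is the point
of this sphere where the one-loop terms are smallest \cite{CW}. Up to gauge
transformations and parity, the points of the sphere are labelled by
\begin{equation}
z=x_Lx_R/\sigma,\qquad 0\le z\le\sigma/4 .
\end{equation}
When (\ref{hier}) holds, $z\simeq v_L^2$ and $\sigma\simeq v_R^2$. The function
to be minimized is, in the $\overline{\rm MS}$ scheme,
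\begin{equation}
W(z)=\kappa\sigma z+\frac1{64\pi^2}\sum_a d_a\,m_a^4
\Big(\ln\frac{m_a^2}{\mu^2}-c_a\Big). \label{W}
\end{equation}
A Dirac fermion with $n_f$ colors has $d_a=-4n_f$ and $c_a=3/2$. Charged and
neutral vectors have $d_a=6$ and $3$, with $c_a=5/6$. Scalar loops are evaluated
at $\kappa=0$ to this order, so they are $O(8)$ invariant and do not depend on
$z$.

Consider one of the sectors $f=u,d,e$ and drop its label. We define
\begin{equation}
\mathcal M=\begin{pmatrix}0&\sqrt{x_L}\,Y\\ \sqrt{x_R}\,Y^\dagger&M\end{pmatrix},
\qquad H=Y^\dagger Y,\qquad N=M^2+\sigma H .
\end{equation}
Here $\mathcal M$ is the mass matrix, and $H>0$ because no charged fermion is
massless. Let $P=\det(s+\mathcal M^\dagger\mathcal M)$, where $s=k^2$ is a
squared Euclidean momentum. Eliminating the upper left block gives
\begin{equation}
P=\det(s+x_RH)\,\det\big[s+x_LH+sM(s+x_RH)^{-1}M\big]. \label{schur}
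\end{equation}
We factorize this in two ways. The first uses $\det(1+AB)=\det(1+BA)$ and reads
\begin{gather}
P=s^3\det(s+M^2+x_RH)\,\det\Big[1+\frac{x_L}{s}R(s,x_R)\Big], \label{P1}\\
R(s,x)=Y\big[1+M(s+xH)^{-1}M\big]^{-1}Y^\dagger
=Y\big[1-M(s+M^2+xH)^{-1}M\big]Y^\dagger . \label{R}
\end{gather}
It shows that at $x_L=0$ the squared heavy masses are the eigenvalues of $N$.

For the second we put $K=s+\sigma H/2+ikM$ and $\delta=(x_L-x_R)/2$. We write
(\ref{schur}) as a block determinant and rotate the two blocks by $45^\circ$:
\begin{align}
P&=\det\begin{pmatrix}s+x_LH&ikM\\ ikM&s+x_RH\end{pmatrix}
=\det\begin{pmatrix}K&\delta H\\ \delta H&K^\dagger\end{pmatrix}\nonumber\\
&=\det H\,\det\big(K^\dagger H^{-1}K-\delta^2H\big).
\end{align}
The lower block is $K^\dagger$ because parity makes $M$ Hermitian. We have
$\sigma^2/4-\delta^2=\sigma z$ and $K^\dagger H^{-1}K=\sigma^2H/4+sQ$, with the
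positive matrix $Q=\sigma+(k-iM)H^{-1}(k+iM)$. Hence
$P=\det H\det(sQ+\sigma zH)$. Comparison with (\ref{P1}) at $z=0$ gives
$\det H\det Q=\det(s+N)$, and so
\begin{equation}
P=s^3\det(s+N)\,\det\Big[1+\frac zs\,\Gamma(s)\Big],\qquad
\Gamma(s)=\sigma\,YQ^{-1}Y^\dagger . \label{P2}
\end{equation}
The matrix $\Gamma(s)$ is Hermitian and positive, is independent of $z$, and
falls like $1/s$. We call its ordered eigenvalues $\gamma_i(s)$. It plays the
part of the form factors used for composite Higgs potentials \cite{PW}.

At $x_L=0$ the massless right-handed states obey
$\sqrt\sigma\,Y^\dagger u_R+MU_R=0$, where $u_R$ is the component of $q_R$.
Their norm is $U_R^\dagger(1+MH^{-1}M/\sigma)U_R$. The SM Yukawa matrix is
therefore $y=Y(1+MH^{-1}M/\sigma)^{-1/2}$, and
\begin{equation}
\Gamma(0)=R(0,\sigma)=yy^\dagger,\qquad \gamma_i(0)=y_i^2 . \label{ysm}
\end{equation}

For the charged and the massive neutral gauge bosons, the products
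$\prod_a(s+m_a^2)$ are $s^2+sM_{W_R}^2+g^4\sigma z/4$ and
$s^2+sM_{Z'}^2+g^2(g^2+2g_X^2)\sigma z/4$. Here $M_{W_R}^2=g^2\sigma/2$ and
$M_{Z'}^2=(g^2+g_X^2)\sigma/2$. They depend on $z$ as in (\ref{P2}), with
\begin{equation}
\frac1{\gamma_W}=\frac2{g^2}+\frac{4s}{\sigma g^4},\qquad
\frac1{\gamma_Z}=\frac2{g^2+g'^2}+\frac{4s}{\sigma g^2(g^2+2g_X^2)} .
\label{gauge}
\end{equation}

We now insert in (\ref{W}) the identity
\begin{equation}
\frac{m^4}{2}\Big(\ln\frac{m^2}{\mu^2}-\frac12\Big)=\int_0^\infty ds
\Big[s\ln\Big(1+\frac{m^2}s\Big)-m^2+\frac{m^4}{2(s+\mu^2)}\Big].
\end{equation}
In each sector $\sum m_a^2$ is independent of $z$ and $\sum m_a^4$ is linear in
$z$, as the expansion of (\ref{P2}) at large $s$ shows. Two derivatives thus
remove $\kappa$, $\mu$ and the subtraction terms. With
$\phi(\gamma)=\gamma/(s+z\gamma)$ we obtain, for $z>0$,
\begin{equation}
W''(z)=\frac1{32\pi^2}\int_0^\infty s\,ds\,
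\Big[4\sum_{f,i}n_f\,\phi(\gamma_{fi})^2-6\,\phi(\gamma_W)^2
-3\,\phi(\gamma_Z)^2\Big]. \label{W2}
\end{equation}

To fix the sign of (\ref{W2}) we need a lower bound on the $\gamma_i$. Equations
(\ref{P1}) and (\ref{P2}) are algebraic identities, so they also hold on the
line $x_L=-t$, $x_R=\sigma+t$, $t>0$, where $z=-t(1+t/\sigma)$. Fix $s>0$ and
let $\rho_i(t)$ be the ordered eigenvalues of $R(s,\sigma+t)$. By (\ref{R}) the
matrix $R$ is nondecreasing in both arguments. Each $\rho_i(t)$ is then
continuous, nondecreasing and at least $y_i^2$. The equation $t\rho_i(t)=s$
consequently has exactly one root $t_i$, and $t_i\le s/y_i^2$.

By (\ref{P1}), $P$ vanishes at every $t_i$. If $m$ of these roots coincide, the
matrix $1-tR/s$ has a kernel of dimension $m$ and the zero has order at least
$m$. By (\ref{P2}), $P$ has exactly three positive zeros counted with
multiplicity, located at $t(1+t/\sigma)\gamma_i=s$. It follows that
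\begin{equation}
\gamma_i(s)=\frac{s}{t_i(1+t_i/\sigma)}\ \ge\
\underline\gamma_i(s)\equiv\Big(\frac1{y_i^2}+\frac{s}{\sigma y_i^4}\Big)^{-1}.
\label{lower}
\end{equation}
Equality holds for $M=0$.

Suppose that the top Yukawa coupling satisfies
\begin{equation}
2y_t^2\ge g^2,\qquad 8y_t^4\ge g^2(g^2+2g_X^2). \label{cond}
\end{equation}
At a few TeV these conditions read $1.3\ge0.40$ and $3.4\ge0.32$. Since
$(g^2+g'^2)^2\le g^2(g^2+2g_X^2)$, equations (\ref{gauge}) and (\ref{lower})
give $\gamma_W\le\gamma_t$ and $\gamma_Z\le\sqrt2\,\gamma_t$ for all $s$. The
function $\phi$ is increasing, and $\phi(\sqrt2\gamma)<\sqrt2\,\phi(\gamma)$.
The top term $12\,\phi(\gamma_t)^2$ in (\ref{W2}) therefore exceeds the sum of
the gauge terms, and $W''>0$. As $\kappa$ only shifts $W'$ by a constant, we
arrive at the following result.

\emph{If (\ref{cond}) holds, $W$ is strictly convex for all flavor matrices
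$Y_f$ and $M_f$. Any ratio $0<v_L/v_R<1$ is obtained for exactly one value of
$\kappa$. Up to gauge transformations, this vacuum and its parity image are the
only minima on the sphere, local or global.}

It remains to find the Higgs mass. Let $z$ be much smaller than the squared
heavy masses, and split the integral (\ref{W2}) at an intermediate point $s_0$.
Below $s_0$ each $\gamma$ is constant, and
$\int_0^{s_0}s\,\phi^2ds=\gamma(0)^2[\ln(s_0/z\gamma(0))-1]$ up to power
corrections. To the same order, the second derivative of the SM potential with
respect to $\chi_L^\dagger\chi_L\simeq z$ is
\[
2\lsm+\frac1{32\pi^2}\sum_a d_a\,\gamma_a(0)^2
\Big[\ln\frac{z\gamma_a(0)}{\mu^2}+\frac32-c_a\Big].
\]
The logarithms of $z$ agree in the two expressions. Equating the remainders we
find
\begin{gather}
\lsm(\mu)=\frac{3J_u+3J_d+J_e}{16\pi^2}+\lambda_g ,\label{match}\\
J_f=\int_0^\infty\frac{ds}s\,
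\tr\big[\Gamma_f(s)^2-\Gamma_f(0)^2\,\theta(e\mu^2-s)\big],\label{J}\\
\lambda_g=-\frac3{256\pi^2}\Big[2g^4\Big(\ln\frac{M_{W_R}^2}{\mu^2}-\frac43\Big)
+(g^2+g'^2)^2\Big(\ln\frac{M_{Z'}^2}{\mu^2}-\frac43\Big)\Big].
\end{gather}
Since $\lsm$ starts at one loop, field renormalization and the exchange of the
radial scalar affect it only at two-loop order.

We shall need (\ref{J}) for an eigenvalue with two poles,
\begin{equation}
\gamma(s)=\frac{A\,s_2}{s+s_2}-\frac{B\,s_1}{s+s_1},\qquad L=\ln\frac{s_2}{s_1}.
\label{twopole}
\end{equation}
Integration by partial fractions gives
\begin{equation}
J=(A-B)^2\Big(\ln\frac{s_1}{\mu^2}-1\Big)+A^2(L-1)-B^2+\frac{2ABL}{e^L-1}.
\label{Jtwo}
\end{equation}
If $M$ commutes with $H$, the families decouple and
$\gamma_i=y_i^2M_i^2/(s+M_i^2)$, where $M_i$ are the heavy masses. Then
\begin{equation}
J=\sum_iy_i^4\Big(\ln\frac{M_i^2}{\mu^2}-2\Big). \label{aligned}
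\end{equation}
In this case $\lsm$ must be close to zero at the mass of the heavy top, which is
the origin of the high scale of Refs.~\cite{HH1,HH2}. In general, however, the
light fermion masses fix only $\Gamma(0)$, and $\Gamma(s)$ can rise before it
falls.

\section{An L-R symmetric model with a low parity scale}

We choose in the up sector
\begin{equation}
Y_u={\rm diag}(Y_1,Y_2,Y_3),\qquad
M_u=M_0\begin{pmatrix}-\cos\alpha&0&\sin\alpha\\0&1&0\\
\sin\alpha&0&\cos\alpha\end{pmatrix}. \label{texture}
\end{equation}
As $M_u^2=M_0^2$, the matrix $N$ is diagonal and the heavy masses are
$M_i^2=M_0^2+\sigma Y_i^2$. The second family decouples, and
$y_c=\sqrt\sigma\,Y_2^2/M_2$ fixes $Y_2$.

For the other two families we need the trace and the determinant of $\Gamma$.
Apply $\partial/\partial x_L-\partial/\partial x_R$ to the logarithms of
(\ref{P1}) and (\ref{P2}) at $x_L=0$. For any flavor structure this gives
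\begin{equation}
\tr\Gamma=\tr R(s,\sigma)-s\tr\big[H(s+N)^{-1}\big]
=\tr\big[(HN-MHM)(s+N)^{-1}\big]. \label{trace}
\end{equation}
The determinant follows from $\det H\det Q=\det(s+N)$. In the block of the first
and third families we find, with $\Omega=M_0^2(Y_3^2-Y_1^2)\sin^2\alpha$,
\begin{equation}
\tr\Gamma=\frac{\sigma Y_3^4+\Omega}{s+M_3^2}
+\frac{\sigma Y_1^4-\Omega}{s+M_1^2},\qquad
\det\Gamma=\frac{\sigma^2Y_1^4Y_3^4}{(s+M_1^2)(s+M_3^2)} .
\end{equation}
At $s=0$ the determinant gives $y_uy_t=\sigma Y_1^2Y_3^2/(M_1M_3)$, which fixes
$Y_1$. In the examples below $Y_1^2<10^{-6}$, and we neglect it from here on. A
single eigenvalue is left,
\begin{equation}
\gamma_t(s)=\frac{\sigma Y_3^4\,(s+M_0^2\cos^2\alpha)}{(s+M_0^2)(s+M_3^2)},
\qquad y_t^2=\frac{r}{1+r}\,Y_3^2\cos^2\alpha,\qquad
r=\frac{\sigma Y_3^2}{M_0^2}. \label{gt}
\end{equation}
We use the top mass to fix $\alpha$. Then $\gamma_t$ has the form
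(\ref{twopole}) with
\begin{equation}
s_1=M_0^2,\qquad L=\ln(1+r),\qquad A=Y_3^2-y_t^2/r,\qquad B=A-y_t^2 .
\label{AB}
\end{equation}

In the down and charged lepton sectors we take $M_d=M_e=M'$, a multiple of the
unit matrix. Equation (\ref{ysm}) becomes
$yy^\dagger=\sigma X^2(\sigma X+M'^2)^{-1}$, with $X=YY^\dagger$. This function
maps $(0,\infty)$ onto itself one to one, so every positive matrix $yy^\dagger$
is reached. The down quark masses, the charged lepton masses and the whole CKM
matrix are thus reproduced exactly. By (\ref{aligned}), $J_d$ and $J_e$ are of
order $y_b^4$ and $y_\tau^4$ and can be dropped, as can the charm term.

The coupling $Y_3$ is still free. At fixed $y_t$, $M_0$ and $\sigma$,
equation (\ref{gt}) can be written
\begin{equation}
(s+M_0^2)\,\gamma_t(s)=y_t^2M_0^2
+s\,\frac{\sigma Y_3^4-y_t^2M_0^2}{s+M_0^2+\sigma Y_3^2}.
\end{equation}
For every $s>0$ the right side increases strictly and without bound with $Y_3$.
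The smallest allowed $Y_3$ corresponds to $\alpha=0$. Hence $J_u$ increases
continuously from the value (\ref{aligned}) to infinity. Together with
Section 2 this gives our main result.

\emph{Choose any $v_R$ and $M_0$, well above $v_L$, for which (\ref{cond}) holds
and the measured $\lsm$ exceeds the value predicted at $\alpha=0$. Then exactly
one $Y_3$ in (\ref{texture}) gives the observed Higgs mass. The charged fermion
masses and the CKM matrix are reproduced, and for one value of $\kappa$ the
one-loop vacuum has $v_L=174$ GeV.}

Table 2 shows that the required coupling is perturbative. We take $v_R=5M_0$ and
$\mu=M_0$, for which $\lambda_g\simeq-3\times10^{-4}$. The inputs $y_t$ and
$\lsm$ are rounded SM running values \cite{But}, corresponding to
$y_t(M_Z)=0.967$ and $\lsm(M_Z)=0.140$ \cite{AHS}.

\begin{center}
\textbf{Table 2}\\[4pt]
\begin{tabular}{|c|c|c|c||c|c|c|c|}\hline
$v_R$ & $M_0$ & $y_t$ & $\lsm$ & $Y_3^2$ & $\cos^2\alpha$ & $J_u$ & $M_3$\\\hline
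15 & 3 & 0.81 & 0.083 & 1.43 & 0.47 & 4.40 & 18\\\hline
50 & 10 & 0.77 & 0.070 & 1.33 & 0.46 & 3.69 & 59\\\hline
500 & 100 & 0.71 & 0.050 & 1.16 & 0.45 & 2.64 & 550\\\hline
\end{tabular}\\[4pt]
Solutions of (\ref{match}) for a 125 GeV Higgs boson. Masses are in TeV.
\end{center}

In the first row, for example, $r=35.75$, $L=3.604$, $A=1.412$ and $B=0.756$.
The four terms of (\ref{Jtwo}) are
\begin{equation}
J_u=-0.430+5.189-0.571+0.215=4.40,
\end{equation}
and $3J_u/16\pi^2+\lambda_g=0.083$. Here $Y_3=1.2$ and $\alpha\simeq47^\circ$.
From $\partial M_3^2/\partial z=-A$ and $W'=0$ one finds
$\kappa\simeq-(3Y_3^4/8\pi^2)[\ln(M_3^2/\mu^2)-1]$ for large $r$, which is of
one-loop size as assumed. Near this point $J_u$ grows roughly like $Y_3^5$. A
higher-order correction of 20\% to (\ref{match}) would therefore move $Y_3$ by
about 4\%. The equal moduli of the eigenvalues of $M_u$ only simplify the
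formulas. The conditions fixing $Y_1,Y_2,Y_3$ and $\alpha$ are nondegenerate, so
a solution persists when $M_u$ is slightly changed.

The mechanism can be read from the spectrum. At the scale $Y_3v_R$ the field
$U_{3L}$ pairs with the upper component of $q_{3R}$. Below it, $U_{3R}$ still
couples to the Higgs doublet with the full strength $Y_3$. Only at $M_0$ does a
part of $U_{3R}$ become heavy, by pairing with $U_{1L}$, and the top quark is
left with about $Y_3\cos\alpha$. Between the two scales the quartic coupling is
generated $(Y_3/y_t)^4\simeq5$ times faster than by the top loop of the SM. The
seesaw partner of the up quark thus does the work of the added leptons of
Ref.~\cite{Jung}.

The first row has $M_{W_R}\simeq6.7$ TeV and a singlet top partner at 3 TeV,
above the pair-production limit of about 1.5 TeV \cite{VLQ}. This quark mixes
with $t_L$ through the angle
$\theta_L\simeq Y_3\sin\alpha\,v_L/M_0\simeq0.05$. Its contribution to the
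oblique parameter $T$ is \cite{DF}
\begin{equation}
\Delta T\simeq\frac{3\,m_t^2\,\theta_L^2}{16\pi\sin^2\theta_W M_W^2}
\Big(\theta_L^2\frac{M_0^2}{m_t^2}+2\ln\frac{M_0^2}{m_t^2}-2\Big)\simeq0.03,
\end{equation}
which is within the experimental uncertainty \cite{PDG}. The determinant of
$\mathcal M$ is real for any Hermitian $M$, so the strong CP phase still
vanishes at tree level.

\section{L-R and mirror models with arbitrary flavor structure}

The charged fermions of the mirror model of Ref.~\cite{CMS} are those of Table 1
under other names. There $U_R$, $D_R$ and $E_R$ are the ordinary right-handed
singlets, while $q_R$, $l_R$, $U_L$, $D_L$ and $E_L$ are the mirror fermions.
Once the scalar singlets are removed, the two sets mix through the bare masses
$M_f$. Section 2 and the bounds below therefore cover both kinds of model.

A lower bound on the quartic coupling comes from inserting (\ref{lower}) in
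(\ref{J}). This gives $J_f\ge\sum_iy_i^4[\ln(\sigma y_i^2/\mu^2)-2]$. Keeping
only the top quark,
\begin{equation}
\lsm(v_R)\ \ge\ -\frac{3y_t^4}{8\pi^2}\ln\frac e{y_t}+\lambda_g . \label{min}
\end{equation}
Equality holds for unmixed mirror fermions, $M_f=0$. The right side is the known
threshold correction, equation (3.3) of Ref.~\cite{CDHH}, which checks our
normalization.\footnote{The gauge terms coincide with those quoted there if
$c_a=3/2$ is used for the vectors. The difference is below $10^{-3}$.} It was
noted in Refs.~\cite{HH2,CDHH} that a Dirac mass for the top partner only lowers
$v_R$. Since $\lsm$ decreases with the scale in the relevant range,
(\ref{min}) extends this to all flavor structures. \emph{The usual prediction
for $v_R$ is an upper limit.} Section 3 shows that the Higgs mass sets no lower
limit above the experimental one.

For an upper bound, let $\tau=\tr H$ and $\tau_0=\tr yy^\dagger$ in a given
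sector, and suppose that all its heavy masses are at least $M_*$. Put
$w=s+\sigma\tau$. From $H\le\tau$ we have the matrix inequalities
\begin{equation}
\big[1+M(s+\sigma H)^{-1}M\big]^{-1}\le w\,(w+M^2)^{-1}\le w\,(s+N)^{-1}.
\end{equation}
Taking the trace with $H$ gives $\tr R(s,\sigma)\le w\tr[H(s+N)^{-1}]$. By
(\ref{trace}),
\begin{equation}
\tr\Gamma(s)\le\frac{\sigma\tau}{s+\sigma\tau}\,\tr R(s,\sigma).
\end{equation}
Next, $N\ge M_*^2$ implies $(s+N)^{-1}\ge N^{-1}M_*^2/(s+M_*^2)$. The second
form of (\ref{R}), together with (\ref{ysm}), then gives
$\tau-\tr R(s,\sigma)\ge(\tau-\tau_0)M_*^2/(s+M_*^2)$. Combining the two steps,
\begin{equation}
\tr\Gamma(s)\ \le\ \overline\gamma(s)\equiv
\frac{\tau s+\tau_0M_*^2}{s+M_*^2}\;\frac{\sigma\tau}{s+\sigma\tau}.
\label{upper}
\end{equation}
The function $\overline\gamma$ increases with $\tau$ and decreases with $M_*$.
It has the form (\ref{twopole}) with
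\begin{equation}
s_1=M_*^2,\qquad s_2=\sigma\tau,\qquad B=\frac{\tau-\tau_0}{1-s_1/s_2},\qquad
A=B+\tau_0 . \label{ABbar}
\end{equation}
From (\ref{lower}) and (\ref{upper}) we get
$\tr\Gamma^2\le\overline\gamma^{\,2}
-\sum_{i\ne j}\underline\gamma_i\underline\gamma_j$, with equality at $s=0$.
Every term of the last sum contains a light Yukawa coupling. Its contribution to
$J_u$ is about $10^{-4}$, and it is smaller still in the other sectors. To this
accuracy we obtain the following bound.

\emph{For every flavor structure, $J_f$ is at most the expression (\ref{Jtwo})
evaluated with the parameters (\ref{ABbar}).}

The model of Section 3 is close to the best possible. It has $\tau=Y_3^2$,
$\tau_0=y_t^2$ and $M_*=M_0$, and comparison of (\ref{gt}) with (\ref{upper})
gives
\begin{equation}
\frac r{1+r}\,\overline\gamma(s)\le\gamma_t(s)\le\overline\gamma(s)
\qquad\text{for all }s .
\end{equation}
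The factor $r/(1+r)$ is $0.97$ in Table 2.

The bound also shows that a low parity scale comes with a light vector-like
fermion, unless the Yukawa couplings are large. Take $v_R=15$ TeV and small
couplings in the $d$ and $e$ sectors. The Higgs mass requires $J_u\simeq4.4$ at
$\mu=3$ TeV. For $\tau=1.43$ and $M_*=3.5$ TeV the bound is $J_u\le4.20$. For
$\tau=2$ and $M_*=10$ TeV it is $J_u\le4.03$. Whatever the flavor structure,
there must then be a heavy quark of charge $2/3$ below 3.5 TeV if
$\tr Y_u^\dagger Y_u\le1.43$, and below 10 TeV if $\tr Y_u^\dagger Y_u\le2$.

\section{Conclusions}

Two Higgs doublets and the fermions of the universal seesaw are enough to break
parity spontaneously at a scale as low as experiment allows. The two singlets of
Ref.~\cite{CMS} can be removed without raising $v_R$ to the range
$10^9$--$10^{14}$ GeV. At one loop the vacuum is unique up to parity, and the
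Higgs mass relates $v_R$ to the heavy fermion spectrum through (\ref{match}). A
Yukawa coupling of $1.2$ gives $v_R=15$ TeV with a top partner at 3 TeV, and no
other flavor structure with the same $\tr Y_u^\dagger Y_u$ does appreciably
better.

The hierarchy still needs $\kappa$ to be adjusted with an accuracy of order
$m_h^2/v_R^2$, a tuning of the same kind as in the models with singlets or soft
terms. Our statements about the vacuum concern fields of order $v_R$. We have
not studied stability at much larger fields or an embedding in a unified group.
Neutrino masses, domain walls, a complete analysis of flavor observables and the
radiative strong CP phase for the matrices (\ref{texture}) are also left open.

\end{document}
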